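\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\orot}{\mathcal{R}}
\newcommand{\aiso}{\mathcal{A}_{\mathrm{iso}}}
\newcommand{\alin}{\mathcal{A}_{\mathrm{iso}}^{\mathrm{lin}}}
\newcommand{\rskew}{\R^{3\times3}_{\mathrm{skew}}}
\newcommand{\VK}{\mathrm{VK}}
\newcommand{\K}{\mathrm{K}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the stability alternative for Von K\'arm\'an plates under Neumann boundary conditions}
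\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Tolotti showed that a free thin plate under a dead load is described by the Von K\'arm\'an model, provided that the load satisfies two stability conditions. We give a short proof of this theorem. The compatibility of the load is obtained as a first variation of the Kirchhoff energy. We then tilt the reference frame until the load is exactly tangential, which removes the coupling between rotations and deflection. The only external results used are the compactness and $\Gamma$-convergence theorems of Friesecke, James and M\"uller for the unloaded plate. The argument applies to every bounded Lipschitz mid-plane.

\medskip
\noindent\textbf{Keywords}: Thin plates $\cdot$ Pure traction problem $\cdot$ Optimal rotations $\cdot$ $\Gamma$-convergence

\noindent\textbf{AMS Classification}: 74K20 $\cdot$ 74B20 $\cdot$ 49J45

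\section{Introduction}

The plate theories of Kirchhoff and of Von K\'arm\'an were derived from three-dimensional nonlinear elasticity by Friesecke, James and M\"uller \cite{FJM02,FJM06}. For a plate of thickness $h$, they describe deformations whose elastic energy per unit volume is of order $h^2$ and $h^4$, respectively. The scalings in between give a constrained Von K\'arm\'an theory. A tangential load of order $h^2$ can balance any of these energies, so the size of the load does not tell us which theory applies.

For plates clamped on part of the boundary, Lecumberry and M\"uller \cite{LM09} showed that the choice is decided by the stability of the flat state in the two-dimensional models. A plate with no clamping can also rotate, and it favours the rotations on which the load does the most work. These are the optimal rotations of Maor and Mora \cite{MM21}. Using them, Tolotti \cite{T25} proved that for a free plate at least one of the following occurs:
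\begin{itemize}
\item the flat state is unstable in the Kirchhoff theory, i.e., condition (S1) below fails;
\item it is unstable in the constrained Von K\'arm\'an theory, i.e., condition (S2) fails;
\item quasi-minimizers have elastic energy $O(h^4)$, and their displacements converge along a subsequence to a minimizer of the total Von K\'arm\'an energy.
\end{itemize}

The proof in \cite{T25}, the only one we know of, has two parts. The first shows that (S1) forces the load to be tangent to every optimally rotated plate. It compares quasi-minimizers with three-dimensional test deformations in three separate energy regimes. This requires the completion of linearized isometries to exact ones with $W^{2,\infty}$ bounds, Hornung's density theorem \cite{Hornung}, and Cybenko's approximation theorem \cite{Cybenko}. The second part follows the rotations given by the rigidity estimate in normal coordinates around the manifold of optimal rotations. Their fluctuation is coupled with the deflection, and it is estimated and expanded separately in two regimes.

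We replace each part with an elementary observation. First, tangency of the load is a property of the two-dimensional problem. If a flat state minimizes the total Kirchhoff energy, then bending it into cylinders shows that the normal component of the load has zero Fourier transform (Lemma~\ref{lem:cylinders}). Second, the frame supplied by the compactness theorem can be tilted without changing the limiting strains. We tilt it until its normal is that of an optimal rotation (Proposition~\ref{prop:frame}). In the new frame the load does no work on the deflection, and the cost of the rotation is a single non-negative term. The energy bound, the minimality of the limit and the convergence of the rotations all follow from this.

None of the three tools listed above is needed, and neither is the manifold structure of the set of optimal rotations. As a consequence, the mid-plane need not be simply connected or more regular than Lipschitz. Moreover, (S2) is needed only for zero fluctuation, and the limiting fluctuation is zero.

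Several ingredients come from earlier work. Excluding the intermediate regimes by normalizing with the elastic energy is the scheme of \cite{LM09}, also followed in \cite{T25}. Functions of one linear variable appear in the density lemma of \cite{T25}. The invariance of the Von K\'arm\'an strains under tilts is classical, and it is used in \cite[Section 4]{T25} to study the limit functional. The quadratic cost of fluctuations and their vanishing on minimizers were found for three-dimensional bodies in \cite{MM21}; see \cite{T25b} for plates under weaker loads. In those two settings there is no coupling term. Finally, the use of quaternions in Lemma~\ref{lem:growth} is a standard device in alignment problems \cite{Horn}.

Section~\ref{sec:main} contains the setting and the statements, and Section~\ref{sec:proof} the proofs. Appendix~\ref{app:gamma} states the results quoted from \cite{FJM02,FJM06}. Appendix~\ref{app:rot} proves the one estimate we need on optimal rotations and gives an example.

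\section{Notations and main results}\label{sec:main}

\subsection{Notations and functional setting}

Let $S\subset\R^2$ be a bounded, connected, open set with Lipschitz boundary. Put $I=(-\frac12,\frac12)$ and $\Omega=S\times I$. We write $x=(x',x_3)$, identify $\R^2$ with $\R^2\times\{0\}\subset\R^3$, and set $\nabla_hy=(\nabla'y\,|\,h^{-1}\partial_3y)$. The thickness $h\in(0,1]$ runs through a sequence tending to zero, and $C$ denotes constants independent of $h$.

The energy density $\mathcal W\colon\R^{3\times3}\to[0,+\infty]$ is a Borel function that vanishes on $\SO(3)$ and is $C^2$ near $\SO(3)$. For some $c_0>0$ it satisfies
\[
\mathcal W(RA)=\mathcal W(A)\ge c_0\dist^2(A,\SO(3))\qquad\forall\,A\in\R^{3\times3},\ R\in\SO(3).
\]
Let $Q$ be the quadratic form $D^2\mathcal W(\Id)$, and let $\bar Q(A)=\min_{a\in\R^3}Q(A+a\otimes e_3+e_3\otimes a)$ for $A\in\R^{2\times2}$. The load is $h^2f$, where $f\in L^2(S;\R^3)$ and $\int_Sf\,dx'=0$. The elastic and total energies of $y\in W^{1,2}(\Omega;\R^3)$ are
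\[
E_h(y)=\int_\Omega\mathcal W(\nabla_hy)\,dx,\qquad J_h(y)=E_h(y)-h^2\int_\Omega f\cdot y\,dx .
\]
We call $(y_h)$ a sequence of \emph{quasi-minimizers} if $J_h(y_h)=\inf J_h+o(h^4)$.

The set $\orot$ of \emph{optimal rotations} is defined by
\[
F(A)=\int_Sf\cdot Ax'\,dx',\qquad m=\max_{\SO(3)}F,\qquad\orot=\{R\in\SO(3):F(R)=m\}.
\]
For $R\in\SO(3)$, let $P(R)$ be a point of $\orot$ nearest to $R$. The Euclidean and geodesic distances on $\SO(3)$ are increasing functions of each other, so they give the same nearest points. If $R\in\orot$ and $W\in\rskew$, then $t\mapsto F(Re^{tW})$ is maximal at $t=0$, whence
\begin{equation}\label{eq:variations}
F(RW)=0,\qquad F(RW^2)\le0 .
\end{equation}

The Kirchhoff energies are defined on $\aiso=\{y\in W^{2,2}(S;\R^3):\nabla'y^T\nabla'y=\Id\}$ by
\[
E^\K(y)=\frac1{24}\int_S\bar Q(\nabla'y^T\nabla'\nu)\,dx',\qquad J^\K(y)=E^\K(y)-\int_Sf\cdot y\,dx',
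\]
with $\nu=\partial_1y\wedge\partial_2y$. A map $y=Rx'+c$ with $R\in\SO(3)$ and $c\in\R^3$ is called \emph{rigid}. It satisfies $E^\K(y)=0$ and $J^\K(y)=-F(R)\ge-m$, with equality if and only if $R\in\orot$.

For $(u,v)\in W^{1,2}(S;\R^2)\times W^{2,2}(S)$ we set $e(u,v)=\nabla'u+\nabla'u^T+\nabla'v\otimes\nabla'v$, and we denote by $\alin$ the set of pairs with $e(u,v)=0$. The Von K\'arm\'an energies are
\begin{align*}
E^\VK(u,v)&=\frac18\int_S\bar Q(e(u,v))\,dx'+\frac1{24}\int_S\bar Q((\nabla')^2v)\,dx',\\
J^\VK(u,v,R,W)&=E^\VK(u,v)-\int_Sf\cdot Ru\,dx'-\int_S(f\cdot RWe_3)\,v\,dx'-F(RW^2),
\end{align*}
where $R\in\orot$ and $W\in\rskew$. As in \cite{T25}, the quadruplet $(u,v,R,W)$ is \emph{admissible} if $W$ is normal to $\orot$ at $R$, that is, orthogonal to all $V\in\rskew$ with $F(RV^2)=0$. We use only the fact that $W=0$ is allowed.

\subsection{Main results}

The two stability conditions are the following.
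\begin{enumerate}[label=(S\arabic*)]
\item $J^\K(y)\ge-m$ for all $y\in\aiso$, and equality holds only if $y$ is rigid.
\item $J^\VK(u,v,R,0)\ge0$ for all $(u,v)\in\alin$ and $R\in\orot$, and equality holds only if $v$ is affine.
\end{enumerate}
The load is called \emph{compatible} if
\begin{equation}\label{eq:C}
f\cdot Re_3=0\quad\text{a.e. in }S,\qquad\forall\,R\in\orot.\tag{C}
\end{equation}
The first result is \cite[Theorem 2.1]{T25}.

\begin{theorem}\label{thm:incompatible}
If \eqref{eq:C} fails, then so does \textup{(S1)}. In that case every sequence of quasi-minimizers has a subsequence that, after translations, converges in $W^{1,2}(\Omega;\R^3)$ to a non-rigid minimizer of $J^\K$.
\end{theorem}

The second is the stability alternative, \cite[Theorem 2.2]{T25}.

\begin{theorem}\label{thm:alternative}
Assume \textup{(S1)} and \textup{(S2)}, and let $(y_h)$ be a sequence of quasi-minimizers. Then $\limsup_{h\to0}h^{-4}E_h(y_h)<+\infty$. Moreover, there are $R_h\in\SO(3)$ and $c_h\in\R^3$ such that, with $\tilde y_h=R_h^Ty_h+c_h$ and along a subsequence,
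\begin{enumerate}[(a)]
\item $u_h=h^{-2}\int_I\big((\tilde y_{h,1},\tilde y_{h,2})-x'\big)\,dx_3\rightharpoonup\bar u$ in $W^{1,2}(S;\R^2)$;
\item $v_h=h^{-1}\int_I\tilde y_{h,3}\,dx_3\to\bar v$ in $W^{1,2}(S)$, and $\bar v\in W^{2,2}(S)$;
\item $R_h\to\bar R\in\orot$;
\item $h^{-1}(P(R_h)-R_h)\to\bar R\bar W$, where $\bar W=0$.
\end{enumerate}
The admissible quadruplet $(\bar u,\bar v,\bar R,\bar W)$ is a minimizer of $J^\VK$, even if the competitors are allowed to have an arbitrary $W\in\rskew$.
\end{theorem}

\begin{remark}\label{rem:comparison}
The hypotheses of \cite{T25} imply ours.
\begin{enumerate}[(i)]
\item There, (S1) is printed with $0$ in place of $-m$. Changing the sign of the first two columns of a rotation changes the sign of $F$. Hence $m\ge0$, and the printed condition implies ours. The shift by $m$ is needed for the theorem to have content. Indeed, the printed condition gives $m=0$, so that $F=0$ on $\SO(3)$ and $\orot=\SO(3)$, and then \eqref{eq:C} forces $f=0$. A non-zero load satisfying our hypotheses is given in Example~\ref{ex:tension}.
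\item In \cite{T25}, (S2) is assumed for every admissible $W$, and not only for $W=0$.
\item In \cite{T25}, $S$ is simply connected and satisfies the boundary condition of \cite{Hornung}. Lipschitz regularity is implicit there, as it is the setting of \cite{FJM02,FJM06,Hornung}.
\end{enumerate}
\end{remark}

\begin{remark}
We have kept the functional $J^\VK$ of \cite{T25}, although the expansion of $e^{hW}$ produces $\frac12F(RW^2)$ rather than $F(RW^2)$. Theorem~\ref{thm:alternative} holds with either coefficient, because $\bar W=0$ and the upper bound \eqref{eq:upper} covers both.
\end{remark}

\section{Stability alternative}\label{sec:proof}

It is convenient to work with $G_h=J_h+h^2m$. This functional vanishes at the deformation $R(x'+hx_3e_3)$ when $R\in\orot$. Thus quasi-minimizers satisfy
\begin{equation}\label{eq:small}
G_h(y_h)=\inf G_h+o(h^4)\le o(h^4).
\end{equation}
By a \emph{frame} we mean a pair $(R,c)\in\SO(3)\times\R^3$. The \emph{displacements} of $y$ in this frame at scale $\eps>0$ are the functions $u\in W^{1,2}(S;\R^2)$ and $v\in W^{1,2}(S)$ determined by
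\begin{equation}\label{eq:displacements}
\int_I(R^Ty+c)\,dx_3=x'+\eps ve_3+\eps^2u .
\end{equation}
For $\eps=h$ they are the quantities in Theorem~\ref{thm:alternative}. Since $f$ has zero mean and does not depend on $x_3$, we have the exact identity
\begin{equation}\label{eq:identity}
\frac{G_h(y)}{h^2\eps^2}=\frac{E_h(y)}{h^2\eps^2}+\frac{m-F(R)}{\eps^2}-\int_Sf\cdot Ru\,dx'-\frac1\eps\int_S(f\cdot Re_3)\,v\,dx' .
\end{equation}
The second term on the right is non-negative. More precisely, Lemma~\ref{lem:growth} gives $\gamma>0$ such that
\begin{equation}\label{eq:growth}
m-F(R)\ge\gamma\,|P(R)-R|^2\qquad\forall\,R\in\SO(3).
\end{equation}
The main step is to choose frames in which the last term of \eqref{eq:identity} vanishes.

\begin{prop}\label{prop:frame}
Assume \eqref{eq:C}. Let $h\le\eps_h\to0$, with either $\eps_h=h$ or $\eps_h/h\to+\infty$. Let $(y_h)$ be quasi-minimizers with $E_h(y_h)\le Ch^2\eps_h^2$. Then, along a subsequence, there are frames $(R_h,c_h)$ with $R_h\to\bar R\in\orot$ in which the displacements $(u_h,v_h)$ of $y_h$ at scale $\eps_h$ satisfy:
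\begin{enumerate}[(i)]
\item $u_h\rightharpoonup\bar u$ and $v_h\to\bar v$ in $W^{1,2}$, with $\bar v\in W^{2,2}(S)$;
\item $E^\VK(\bar u,\bar v)\le\liminf_{h\to0}(h\eps_h)^{-2}E_h(y_h)$, and $(\bar u,\bar v)\in\alin$ if $\eps_h/h\to+\infty$.
\end{enumerate}
In addition,
\begin{equation}\label{eq:decoupled}
\frac{G_h(y_h)}{h^2\eps_h^2}=\frac{E_h(y_h)}{h^2\eps_h^2}+\frac{m-F(R_h)}{\eps_h^2}-\int_Sf\cdot\bar R\bar u\,dx'+o(1).
\end{equation}
\end{prop}

\begin{proof}
Theorem~\ref{thm:FJM06} provides frames $(\hat R_h,\hat c_h)$ whose displacements $(\hat u_h,\hat v_h)$ satisfy (i) and (ii) with some limit $(\hat u,\hat v)$. Put $P_h=P(\hat R_h)$ and $d_h=|P_h-\hat R_h|$. By \eqref{eq:C},
\[
|f\cdot\hat R_he_3|=|f\cdot(\hat R_h-P_h)e_3|\le d_h|f| .
\]
We insert this in \eqref{eq:identity} and use \eqref{eq:small}, \eqref{eq:growth}, $E_h\ge0$, and the boundedness of $\hat u_h,\hat v_h$ in $L^2$. The result is $\gamma(d_h/\eps_h)^2\le C+Cd_h/\eps_h$, so $d_h\le C\eps_h$.

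We now tilt the frame. The unit vector $\hat R_h^TP_he_3$ lies within distance $d_h$ of $e_3$. It can therefore be written as $\cos\theta_h\,e_3+\sin\theta_h\,\xi_h$, with a unit vector $\xi_h\in\R^2$ and $0\le\theta_h\le C\eps_h$. Set
\[
b_h=\frac{\theta_h}{\eps_h}\xi_h,\qquad A_h=e_3\otimes b_h-b_h\otimes e_3,\qquad R_h=\hat R_he^{-\eps_hA_h},\qquad c_h=e^{\eps_hA_h}\hat c_h .
\]
Along a subsequence, $b_h\to b\in\R^2$ and $P_h\to\bar R\in\orot$, and then also $R_h\to\bar R$. Since $A_he_3=-b_h$ and $A_hz=(b_h\cdot z)e_3$ for $z\in\R^2$, we have $e^{-\eps_hA_h}e_3=\cos\theta_h\,e_3+\sin\theta_h\,\xi_h$. Hence $R_he_3=P_he_3$, and \eqref{eq:C} gives
\begin{equation}\label{eq:tangent}
f\cdot R_he_3=0\quad\text{a.e. in }S.
\end{equation}

By \eqref{eq:displacements}, the displacements in the new frame are given by
\begin{align*}
x'+\eps_hv_he_3+\eps_h^2u_h&=e^{\eps_hA_h}\big(x'+\eps_h\hat v_he_3+\eps_h^2\hat u_h\big)\\
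&=x'+\eps_h(\hat v_h+b_h\cdot x')e_3+\eps_h^2\Big(\hat u_h-\hat v_hb_h-\tfrac12(b_h\cdot x')b_h\Big)+O(\eps_h^3),
\end{align*}
where the remainder is measured in $W^{1,2}(S;\R^3)$. So (i) holds with
\[
\bar v=\hat v+b\cdot x',\qquad\bar u=\hat u-\hat vb-\tfrac12(b\cdot x')b .
\]
In passing from $(\hat u,\hat v)$ to $(\bar u,\bar v)$, the matrix $b\otimes\nabla'\hat v+\nabla'\hat v\otimes b+b\otimes b$ is added to $\nabla'v\otimes\nabla'v$ and subtracted from $\nabla'u+\nabla'u^T$. Thus $e(\bar u,\bar v)=e(\hat u,\hat v)$. Since also $(\nabla')^2\bar v=(\nabla')^2\hat v$, property (ii) is preserved. Finally, \eqref{eq:decoupled} follows from \eqref{eq:identity}, \eqref{eq:tangent} and (i).
\end{proof}

To apply the proposition we need \eqref{eq:C} and the bound $E_h(y_h)=o(h^2)$. Both will follow from (S1) through the next two lemmas.

\begin{lemma}\label{lem:cylinders}
Let $R\in\SO(3)$. If $x'\mapsto Rx'$ minimizes $J^\K$, then $f\cdot Re_3=0$ a.e. in $S$.
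\end{lemma}

\begin{proof}
Fix a unit vector $\xi\in\R^2$ and $\phi\in C^\infty(\R)$, and let $\xi^\perp=e_3\wedge\xi$. For $t\in\R$ consider the cylinder
\[
y_t(x')=R\Big[(x'\cdot\xi^\perp)\,\xi^\perp+\int_0^{x'\cdot\xi}\big(\cos(t\phi'(s))\,\xi+\sin(t\phi'(s))\,e_3\big)\,ds\Big].
\]
Its derivatives along $\xi$ and $\xi^\perp$ are orthonormal, so $y_t\in\aiso$. Its normal $\nu_t$ satisfies $\nabla'y_t^T\nabla'\nu_t=-t\phi''(x'\cdot\xi)\,\xi\otimes\xi$, so $E^\K(y_t)=O(t^2)$. Moreover, as $t\to0$,
\[
y_t=Rx'+t\big(\phi(x'\cdot\xi)-\phi(0)\big)Re_3+O(t^2)\quad\text{uniformly in }S .
\]
As $f$ has zero mean, minimality gives
\[
0\le J^\K(y_t)-J^\K(y_0)=-t\int_S(f\cdot Re_3)\,\phi(x'\cdot\xi)\,dx'+O(t^2)
\]
for both signs of $t$. Hence the integral is zero. Taking $\phi(s)=\cos(ks)$ and $\phi(s)=\sin(ks)$, with $k\in\R$ and $\xi$ arbitrary, we see that the Fourier transform of $(f\cdot Re_3)\chi_S\in L^1(\R^2)$ vanishes identically. Therefore $f\cdot Re_3=0$.
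\end{proof}

The second lemma is the usual convergence of minimizers at the Kirchhoff scale.

\begin{lemma}\label{lem:kirchhoff}
Every sequence $(y_h)$ of quasi-minimizers has a subsequence along which, after translations, $y_h\to\bar y$ in $W^{1,2}(\Omega;\R^3)$ and $h^{-2}E_h(y_h)\to E^\K(\bar y)$, where $\bar y$ minimizes $J^\K$.
\end{lemma}

\begin{proof}
The Poincar\'e inequality and the lower bound on $\mathcal W$ give
\[
\Big|\int_\Omega f\cdot y\,dx\Big|\le C\|\nabla_hy\|_{L^2}\le C\big(1+E_h(y)^{1/2}\big).
\]
By \eqref{eq:small} we obtain $E_h(y_h)\le Ch^2(1+E_h(y_h)^{1/2})$, and so $E_h(y_h)\le Ch^2$. Let $\bar y\in\aiso$ be the limit given by Theorem~\ref{thm:FJM02}(i). For $y\in\aiso$, let $(z_h)$ be the sequence given by Theorem~\ref{thm:FJM02}(ii). The work of $f$ is continuous in $L^2$ and invariant under translations. Hence
\[
J^\K(\bar y)\le\liminf_{h\to0}\frac{J_h(y_h)}{h^2}\le\limsup_{h\to0}\frac{J_h(y_h)}{h^2}\le\lim_{h\to0}\frac{J_h(z_h)}{h^2}=J^\K(y),
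\]
and $\bar y$ is a minimizer. The choice $y=\bar y$ gives $h^{-2}J_h(y_h)\to J^\K(\bar y)$, and therefore $h^{-2}E_h(y_h)\to E^\K(\bar y)$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:incompatible}]
Suppose that \eqref{eq:C} fails at $R\in\orot$. Lemma~\ref{lem:cylinders} gives $\inf J^\K<J^\K(Rx')=-m$. So (S1) fails, and no rigid map minimizes $J^\K$. The remaining assertion is Lemma~\ref{lem:kirchhoff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alternative}]
Condition \eqref{eq:C} holds by Theorem~\ref{thm:incompatible}. By (S1), all minimizers of $J^\K$ are rigid. Applying Lemma~\ref{lem:kirchhoff} to an arbitrary subsequence, we get $E_h(y_h)=o(h^2)$.

\textbf{Step 1} (energy bound). Suppose that $h^{-4}E_h(y_h)\to+\infty$ along a subsequence, and put $\eps_h=h^{-1}E_h(y_h)^{1/2}$. Then $\eps_h\to0$ and $\eps_h/h\to+\infty$, so Proposition~\ref{prop:frame} applies. It gives $(\bar u,\bar v)\in\alin$ and $\bar R\in\orot$ with
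\[
E^\VK(\bar u,\bar v)\le1\le\int_Sf\cdot\bar R\bar u\,dx' .
\]
Here the second inequality comes from \eqref{eq:decoupled}, \eqref{eq:small} and $F(R_h)\le m$. Thus $J^\VK(\bar u,\bar v,\bar R,0)\le0$. By (S2) equality holds and $\bar v$ is affine. Equality forces $E^\VK(\bar u,\bar v)=1$, whereas an affine $\bar v$ and $e(\bar u,\bar v)=0$ give $E^\VK(\bar u,\bar v)=0$. This contradiction proves that $\limsup_{h\to0}h^{-4}E_h(y_h)<+\infty$.

\textbf{Step 2} (upper bound). Let $(u,v)\in W^{1,2}(S;\R^2)\times W^{2,2}(S)$, $R\in\orot$ and $W\in\rskew$. Let $(z_h)$ be the sequence associated with $(u,v)$ by Theorem~\ref{thm:FJM06}(ii). By \eqref{eq:variations} and \eqref{eq:C},
\[
\frac{m-F(Re^{hW})}{h^2}\to-\frac12F(RW^2),\qquad\frac{f\cdot Re^{hW}e_3}{h}\to f\cdot RWe_3\quad\text{in }L^2(S).
\]
We apply \eqref{eq:identity} to the deformation $Re^{hW}z_h$, in the frame $(Re^{hW},0)$ and with $\eps=h$. Since $E_h(Re^{hW}z_h)=E_h(z_h)$ and $(y_h)$ is quasi-minimizing, we find
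\begin{equation}\label{eq:upper}
\begin{aligned}
\limsup_{h\to0}\frac{G_h(y_h)}{h^4}&\le\lim_{h\to0}\frac{G_h(Re^{hW}z_h)}{h^4}\\
&=J^\VK(u,v,R,W)+\frac12F(RW^2)\le J^\VK(u,v,R,W).
\end{aligned}
\end{equation}

\textbf{Step 3} (conclusion). By Step 1, Proposition~\ref{prop:frame} applies with $\eps_h=h$. This gives (a), (b) and (c). Property (ii) of the proposition, \eqref{eq:decoupled} and \eqref{eq:growth} yield
\[
\frac{G_h(y_h)}{h^4}\ge J^\VK(\bar u,\bar v,\bar R,0)+\gamma\,\frac{|P(R_h)-R_h|^2}{h^2}+o(1).
\]
Together with \eqref{eq:upper}, this shows that
\[
J^\VK(\bar u,\bar v,\bar R,0)+\gamma\limsup_{h\to0}\frac{|P(R_h)-R_h|^2}{h^2}\le J^\VK(u,v,R,W)
\]
for every quadruplet considered in Step 2. Hence $(\bar u,\bar v,\bar R,0)$ is a minimizer. Using it as the competitor on the right-hand side gives (d).
\end{proof}

\appendix

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence of the elastic energy}\label{app:gamma}

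The two theorems below are due to Friesecke, James and M\"uller. They concern only $E_h$ and involve no load. They are also the starting point of \cite{T25}, where they are collected in Appendix A. The first is \cite[Theorems 4.1 and 6.1]{FJM02}. Maps on $S$ are regarded as maps on $\Omega$ independent of $x_3$.

\begin{theorem}[Kirchhoff regime]\label{thm:FJM02}
\leavevmode
\begin{enumerate}[(i)]
\item If $E_h(y_h)\le Ch^2$, then, along a subsequence and after translations, $y_h\to y$ in $W^{1,2}(\Omega;\R^3)$ for some $y\in\aiso$, and $E^\K(y)\le\liminf_{h\to0}h^{-2}E_h(y_h)$.
\item For each $y\in\aiso$ there are $z_h\to y$ in $W^{1,2}(\Omega;\R^3)$ with $h^{-2}E_h(z_h)\to E^\K(y)$.
\end{enumerate}
\end{theorem}

Part (i) of the second theorem is \cite[Lemmas 1 and 2, Corollary 2]{FJM06} at the energy scale $h^2\eps_h^2$. Part (ii) is the recovery sequence of the same paper at the scale $h^4$. Displacements are defined by \eqref{eq:displacements}.

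\begin{theorem}[Von K\'arm\'an regimes]\label{thm:FJM06}
\leavevmode
\begin{enumerate}[(i)]
\item Let $h\le\eps_h\to0$, with either $\eps_h=h$ or $\eps_h/h\to+\infty$, and let $E_h(y_h)\le Ch^2\eps_h^2$. Then, along a subsequence, there are frames in which the displacements of $y_h$ at scale $\eps_h$ satisfy $u_h\rightharpoonup u$ in $W^{1,2}(S;\R^2)$ and $v_h\to v$ in $W^{1,2}(S)$, where $v\in W^{2,2}(S)$ and
\[
E^\VK(u,v)\le\liminf_{h\to0}\frac{E_h(y_h)}{h^2\eps_h^2}.
\]
If $\eps_h/h\to+\infty$, then $(u,v)\in\alin$.
\item For each $(u,v)\in W^{1,2}(S;\R^2)\times W^{2,2}(S)$ there are $z_h\in W^{1,2}(\Omega;\R^3)$ with $h^{-4}E_h(z_h)\to E^\VK(u,v)$, whose displacements in the frame $(\Id,0)$ at scale $h$ converge to $(u,v)$ weakly in $W^{1,2}$.
\end{enumerate}
\end{theorem}

\section{Properties of optimal rotations}\label{app:rot}

It remains to prove \eqref{eq:growth}, which uses only the linearity of $F$.

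\begin{lemma}\label{lem:growth}
There is $\gamma>0$ such that $m-F(R)\ge\gamma\dist^2(R,\orot)$ for all $R\in\SO(3)$.
\end{lemma}

\begin{proof}
Identify $\R^4$ with the quaternions and $\R^3$ with the imaginary ones, and let $\rho(q)$ be the matrix of $x\mapsto qx\bar q$. Its entries are quadratic forms in $q$, and $\rho$ restricts to a Lipschitz map from the unit sphere $\mathbb S^3$ onto $\SO(3)$. Hence $B(q)=m|q|^2-F(\rho(q))$ is a non-negative quadratic form on $\R^4$. Its kernel $N\ne\{0\}$ satisfies $\rho(N\cap\mathbb S^3)=\orot$, and $\dist^2(q,N)\le CB(q)$.

Let $q\in\mathbb S^3$, and let $p$ be its orthogonal projection onto $N$. The distance from $p$ to $N\cap\mathbb S^3$ is $1-|p|\le|q-p|$, so $\dist(q,N\cap\mathbb S^3)\le2\dist(q,N)$. It follows that
\[
\dist^2(\rho(q),\orot)\le C\dist^2(q,N)\le CB(q)=C\big(m-F(\rho(q))\big).\qedhere
\]
\end{proof}

Finally, we check that the hypotheses of Theorem~\ref{thm:alternative} hold for the load used in \cite[Example B.1]{T25} to illustrate \eqref{eq:C}.

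\begin{example}\label{ex:tension}
Let $S=(-\frac12,\frac12)^2$, $f=x_1e_3$ and $\sigma=\frac12(\frac14-x_1^2)>0$. Integration by parts gives $\int_Sf\cdot w\,dx'=\int_S\sigma\,\partial_1w_3\,dx'$ for $w\in W^{1,2}(S;\R^3)$. Thus $m=\int_S\sigma\,dx'$ and $\orot=\{R\in\SO(3):Re_1=e_3\}$. For $y\in\aiso$ we have $|\partial_1y|=1$, so $J^\K(y)+m\ge E^\K(y)$. Since $E^\K$ is non-negative and vanishes only on rigid maps, (S1) holds. For $(u,v)\in\alin$ and $R\in\orot$,
\[
\int_Sf\cdot Ru\,dx'=\int_S\sigma\,\partial_1u_1\,dx'=-\frac12\int_S\sigma\,(\partial_1v)^2\,dx'\le0 .
\]
Hence $J^\VK(u,v,R,0)\ge\frac1{24}\int_S\bar Q((\nabla')^2v)\,dx'$, and (S2) holds as well.
\end{example}

\begin{thebibliography}{9}

\bibitem{Cybenko}
G.~Cybenko.
Approximation by superpositions of a sigmoidal function.
\emph{Math. Control Signals Systems}, 2(4):303--314, 1989.

\bibitem{FJM02}
G.~Friesecke, R.~D.~James, and S.~M\"uller.
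A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity.
\emph{Comm. Pure Appl. Math.}, 55(11):1461--1506, 2002.

\bibitem{FJM06}
G.~Friesecke, R.~D.~James, and S.~M\"uller.
A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence.
\emph{Arch. Ration. Mech. Anal.}, 180:183--236, 2006.

\bibitem{Horn}
B.~K.~P.~Horn.
Closed-form solution of absolute orientation using unit quaternions.
\emph{J. Opt. Soc. Amer. A}, 4(4):629--642, 1987.

\bibitem{Hornung}
P.~Hornung.
Approximation of flat $W^{2,2}$ isometric immersions by smooth ones.
\emph{Arch. Ration. Mech. Anal.}, 199(3):1015--1067, 2011.

\bibitem{LM09}
M.~Lecumberry and S.~M\"uller.
Stability of slender bodies under compression and validity of the von K\'arm\'an theory.
\emph{Arch. Ration. Mech. Anal.}, 193(2):255--310, 2009.

\bibitem{MM21}
C.~Maor and M.~G.~Mora.
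Reference configurations versus optimal rotations: a derivation of linear elasticity from finite elasticity for all traction forces.
\emph{J. Nonlinear Sci.}, 31(3), 2021. arXiv:2008.12023.

\bibitem{T25}
E.~G.~Tolotti.
Stability of the Von K\'arm\'an regime for thin plates under Neumann boundary conditions.
\emph{ESAIM Control Optim. Calc. Var.}, 2025. doi:10.1051/cocv/2025050, arXiv:2409.01748.

\bibitem{T25b}
E.~G.~Tolotti.
On the hierarchy of plate models for a singularly perturbed multi-well nonlinear elastic energy.
\emph{J. Nonlinear Sci.}, 2025. doi:10.1007/s00332-025-10174-3, arXiv:2501.11443.

\end{thebibliography}

\end{document}
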